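\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}

\newcommand{\cic}{\ensuremath{\mathsf{CIC}}}
\newcommand{\cicp}{\ensuremath{\mathsf{CIC}^{+}}}
\newcommand{\Z}{\ensuremath{\mathsf{Z}}}
\newcommand{\ZF}{\ensuremath{\mathsf{ZF}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\MP}{\ensuremath{\mathsf{MP}}}
\newcommand{\WF}{\ensuremath{\mathsf{WF}}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\Prop}{\kw{Prop}}
\newcommand{\Type}{\kw{Type}}
\newcommand{\nat}{\kw{nat}}
\newcommand{\bool}{\kw{bool}}
\newcommand{\Acc}{\kw{Acc}}
\newcommand{\elim}{\kw{elim}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Div}{\mathrm{Div}}
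\newcommand{\lam}{\operatorname{lam}}
\newcommand{\node}{\operatorname{node}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\wo}{\triangleleft}

\title{The Classical Content of the\\ Calculus of Inductive Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical mathematics can be developed in Coq without axioms, through the
double-negation translation. We determine how much of it is obtained in this
way. Up to true statements of well-foundedness for primitive recursive
relations, the Calculus of Inductive Constructions (\cic) proves the
translation of a sentence of second-order arithmetic exactly when this sentence
follows from Zermelo set theory with the power set iterated along a recursive
ordinal. This holds with all universes, with large elimination of
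accessibility, and with or without Markov's principle. As a consequence, \cic{}
does not prove the translation of Borel determinacy. Nor can it build an
$\omega$-model of \ZF, although it does so with the excluded middle; hence the
double-negation translation does not extend to \cic. The proof applies unary
parametricity twice, and produces a model in which the whole hierarchy of
universes has recursive rank.
\end{abstract}

\section{Introduction}

The Coq proof assistant, now called Rocq, implements the Calculus of Inductive
Constructions (\cic). This type theory has an impredicative sort $\Prop$ of
propositions, a hierarchy of universes $\Type_0,\Type_1,\dots$, and inductive
types. Its logic is intuitionistic. A user who needs a classical theorem can
either assume the excluded middle, or prove the double-negation translation of
the statement. In arithmetic, in higher-order logic, and in set theory with
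Collection~\cite{Friedman73}, both methods give the same classical theorems.

With axioms, \cic{} is very strong. The excluded middle and a choice principle
let it interpret \ZFC{} with any finite number of inaccessible
cardinals~\cite{Werner97}. Carneiro~\cite{Carneiro26} recently showed that the
excluded middle alone yields a model of \ZF. His proof relies on the
accessibility predicate $\Acc$, a proposition over which one may define types
by recursion. Without axioms, much less is known. One can interpret Zermelo set
theory and some of its extensions, but the usual models of the full calculus
spend one inaccessible cardinal on each universe. These bounds leave open
whether the set theory of \cic{} is that of Zermelo or that of Grothendieck.

In this paper, we show that it is essentially that of Zermelo. Let $\wo$ range
over the well-founded primitive recursive relations. Our main result
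(Theorem~\ref{thm:main}) states that, for a sentence $\varphi$ of second-order
arithmetic, the following are equivalent:
\begin{itemize}
\item for some $\wo$, \cic{} proves the double-negation translation of
  $\varphi$ from the accessibility of $\wo$;
\item for some $\wo$, Zermelo set theory proves $\varphi$ from the assumption
  that $\wo$ is well-founded and that the power set can be iterated along it.
\end{itemize}
Adding Markov's principle changes nothing. It follows that Borel determinacy
is out of the reach of \cic, even in translated form, and that \cic{} has no
interpretation of \ZF{} through this translation in which the natural numbers
are standard. In particular, the excluded middle cannot be removed from
Carneiro's construction. We do not decide whether \cic{} proves the
arithmetical sentence $\mathrm{Con}(\ZF)$ by some other method.

Our tool is parametricity, which Keller and Lasson~\cite{KL12} adapted to the
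sort $\Prop$ and proposed as a way to prove independence results. We use a
unary, set-valued version of it, over the closed terms of an extension of
\cic{} in which every type is inhabited. The same construction is applied
twice. The first application uses inaccessible cardinals, and shows that one
cannot pass forever from a closed type to one of its components. Since this
relation between types is arithmetical, its height is a recursive ordinal. The
second application uses these heights to bound in advance the size of the
interpretation of each type. It needs neither inaccessible cardinals nor
Replacement, and it gives translated statements their ordinary classical
meaning.

Section~\ref{sec:calculus} presents the calculus, and
Section~\ref{sec:partial} its extension. Section~\ref{sec:param} proves the
abstraction theorem and applies it twice. The main theorem is in
Section~\ref{sec:main} and the independence results are in
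Section~\ref{sec:examples}; we then compare with earlier work. Our metatheory
is that of the usual consistency proof: \ZFC{} with a sequence
$\kappa_0<\kappa_1<\cdots$ of inaccessible cardinals.

\section{\cic{} and its classical fragment}\label{sec:calculus}

\subsection{Presentation of the calculus}

The sorts are $\Prop<\Type_0<\Type_1<\cdots$. Each sort $s$ has the next sort
$s^+$ as a type, and a type of sort $s$ also has every larger sort. A
\emph{proposition} is a type of sort $\Prop$, and its inhabitants are
\emph{proofs}. The product $\forall x{:}A.\,B$ has sort $\Type_i$ when $A$ and
$B$ do, and it is a proposition whenever $B$ is one. Conversion is a typed
equality judgment containing $\beta$ and $\eta$. The equality of two types does
not depend on the sort at which they are compared. Subtyping under products is
recovered by $\eta$-expansion.

As in~\cite{Coquand19}, we identify judgmentally equal expressions and regard
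the syntax as the initial model of its rules. To define an interpretation, it
is therefore enough to interpret each rule, compatibly with substitution, and
to check the equations.

\subsection{Inductive types}

We use inductive families with eliminators~\cite{Paulin93}. The parameters of a
definition are the variables of the ambient context. A definition consists of a
sort $s$, a telescope $\Delta$ of indices, and finitely many constructors
\[
  c_j:\ \forall z{:}E_j.\ (\forall w{:}W_j.\ I\,e_j)\to I\,d_j .
\]
Here $E_j$ and $W_j$ are telescopes, $d_j$ and $e_j$ are tuples of indices, and
$I$ occurs in none of them. We display one recursive argument to keep the
notation light; constructors may have none or several, and these are handled in
the same way. The types $I\,d$ have sort $s$. If $s=\Type_i$, the types in
$E_j$ and $W_j$ must have sort $\Type_i$. There is no constraint on $\Delta$.

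Let $C$ be a type depending on $y:\Delta$ and $x:I\,y$, and let
\[
  m_j:\ \forall z\,f.\ (\forall w.\ C[e_j,f\,w])\to C[d_j,c_j\,z\,f].
\]
For $a:I\,d$ there is a term $\elim(a):C[d,a]$, with the equation
\[
  \elim(c_j\,z\,f)=m_j\,z\,f\,(\lambda w.\,\elim(f\,w)).
\]
If $s=\Prop$, then $C$ must be a proposition, unless $I$ is a \emph{singleton}
definition. This means that it has at most one constructor, and that each
variable of $E_1$ is a proof or is one of the components of $d_1$.

\begin{exm}
The types $\bool$ and $\nat$, dependent sums and $W$-types are inductive
definitions in the sorts $\Type_i$. The existential quantifier, with
constructor $\kw{ex}$, is a definition in $\Prop$. The empty proposition
$\bot$ and equality, with constructor $\kw{refl}$, are singleton definitions.
So is accessibility for a relation $R$ on a type $A$ of any sort:
\[
  \kw{intro}:\ \forall x{:}A.\ (\forall (y{:}A)(h{:}R\,y\,x).\ \Acc_R\,y)\to\Acc_R\,x .
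\]
\end{exm}

\subsection{The negative translation}

A \emph{formula} is built from atomic propositions with $\bot$, $\to$ and
universal quantifiers over types. The other connectives are their classical
abbreviations. The \emph{negative translation} $\varphi^N$ is the proposition
obtained by putting $\neg\neg$ in front of each atom. For second-order
arithmetic, numbers range over $\nat$, sets range over $\nat\to\Prop$, and the
atoms are $t=t'$ and $Y\,t$.

Markov's principle is the proposition
\[
 \MP:=\forall f{:}\nat\to\bool.\ \neg\neg(\exists m.\,f\,m=\kw{true})\to\exists m.\,f\,m=\kw{true}.
\]
From now on, $\wo$ always denotes a primitive recursive relation on $\omega$
that is well-founded. Its definition gives a closed term
$\kw{lt}:\nat\to\nat\to\bool$, and we also write $m\wo n$ for the proposition
$\kw{lt}\,m\,n=\kw{true}$.

\begin{dfn}
The proposition $\WF_\wo$ is $\forall n{:}\nat.\ \Acc_\wo\,n$. The theory
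$\Z_\wo$ is Zermelo set theory \Z{} (classical, with Foundation, without
Choice), together with the axiom: $\wo$ is well-founded, and there is a
function $H$ on $\omega$ such that $H(n)=\bigcup_{m\wo n}\mathcal P(H(m))$.
\end{dfn}

Thus $H(n)$ is the level $V_\alpha$ of the cumulative hierarchy, where $\alpha$
is the height of $n$. We call $H$ the \emph{hierarchy along} $\wo$.

\section{\cicp: a calculus with partial proofs}\label{sec:partial}

\subsection{The need for an extension}

We are going to interpret a proposition by a set of closed proofs, and we want
$\neg P$ to hold as soon as the set attached to $P$ is empty. So $\neg P$ must
have closed proofs even when it is not provable. Untyped realizability provides
such proofs, but it provides too many. A single fixpoint combinator then
realizes the accessibility of relations of every height, and the universes have
to be closed under recursion along all these relations. We therefore keep the
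types, and add only three recursive proofs.

\subsection{Presentation of the extension}

Fix $\wo$. Define $\kw{full}:\nat\to\bool$ by $\kw{full}\,0=\kw{true}$ and
$\kw{full}\,(\kw S\,m)=\kw{full}\,m$. Let $\kw{ok}\,m\,n$ be the Boolean
conjunction of $\kw{full}\,n$, $\kw{full}\,m$ and $\kw{lt}\,m\,n$, tested in
this order.

\begin{dfn}
The calculus \cicp{} extends \cic{} with the constants
\[
 \kw{fail}:\bot,\qquad
 \kw{search}:\forall (f{:}\nat\to\bool)(n{:}\nat).\ \exists m.\,f\,m=\kw{true},\qquad
 \kw{acc}:\WF_\wo
\]
and the equations
\begin{align*}
 \kw{search}\,f\,n&=\kw{if}\ f\,n\ \kw{then}\ \kw{ex}\,n\,\kw{refl}\ \kw{else}\ \kw{search}\,f\,(\kw S\,n),\\
 \kw{acc}\,n&=\kw{intro}\,n\,(\lambda m\,h.\ \kw{if}\ \kw{ok}\,m\,n\ \kw{then}\ \kw{acc}\,m\ \kw{else}\ \kw{fail}).
\end{align*}
\end{dfn}

We also write $\kw{fail}$ for its elimination into any type, so every type of
\cicp{} is inhabited. The first conditional is the usual dependent one: it
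eliminates $f\,n$ with the motive
$b\mapsto(f\,n=b\to\exists m.\,f\,m=\kw{true})$, and is applied to $\kw{refl}$.

In the rest of the paper, \emph{closed} types and terms are those of \cicp, up
to judgmental equality. We write $\Tm(A)$ for the set of closed terms of a
closed type $A$. We code equivalence classes by their least G\"odel numbers.
Since derivability is recursively enumerable, these sets and the syntactic
operations on them are arithmetical.

\subsection{Divergent terms}

Let $D\cong[D\to D]$ be a nontrivial reflexive domain~\cite{Scott72}, with
least element $\bot_D$. We interpret \cicp{} in $D$ by forgetting types. Sorts,
products and inductive types denote $\bot_D$. Abstraction and application are
those of $D$. In a definition with $k$ constructors, $c_j\,z\,f$ denotes
$\lambda x_1\dots x_k.\,x_j\,z\,f$, and the eliminator denotes the least
solution of
\[
 \elim(a)=a\,b_1\cdots b_k,\qquad\text{where } b_j=\lambda z\,f.\ m_j\,z\,f\,(\lambda w.\,\elim(f\,w)).
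\]
Finally, $\kw{fail}$ denotes $\bot_D$, and $\kw{search}$ and $\kw{acc}$ denote
the least solutions of their equations. All the equations of \cicp{} hold in
$D$. We call $\Div$ the set of closed terms that denote $\bot_D$.

\begin{lem}\label{lem:div}
\begin{enumerate}
\item If $a\in\Div$, then every application $a\,b$ and every elimination
  $\elim(a)$ is in $\Div$. No term $c_j\,z\,f$ is in $\Div$.
\item Let $I$ be a closed definition that eliminates into every sort. If
  $c_j\,z\,f$ and $c_{j'}\,z'\,f'$ are equal closed terms with equal indices,
  then $j=j'$, $z=z'$ and $f=f'$.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $\bot_D$ to anything gives $\bot_D$. On the other hand, the denotation
of $c_j\,z\,f$ can be made to return any value by the choice of $x_j$ alone.
This proves the first item, and $j=j'$ in the second. Now consider the record
type, in a large enough universe, whose fields are the arguments of $c_j$. By
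elimination we map $I$ to this type, sending $c_j\,z\,f$ to the record $(z,f)$
and the other constructors to $\kw{fail}$. It remains to apply the projections.
\end{proof}

\section{Unary parametricity}\label{sec:param}

We attach to each closed term a set of \emph{witnesses} that it is parametric.
A witness for a type is called a \emph{candidate}, and it says what the
witnesses for the terms of this type are. The construction depends on a set $N$
of terms that receive a witness for free, and on a choice of allowed
candidates. Throughout, $N$ is either $\Div$ or $\emptyset$, so it has the
properties of Lemma~\ref{lem:div}(1). We first treat products and sorts, then
inductive types, and we finally give the two instances.

\subsection{Parametricity for products and sorts}

Let $A$ be a closed type. Any set $X$ can be read as a candidate over $A$,
whose \emph{elements} are
\[
 \El_A(X)=\{\pr{a,g}\in X\mid a\in\Tm(A)\}\ \cup\ \{\pr{a,\emptyset}\mid a\in\Tm(A)\cap N\}.
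\]
We say that $X$ is \emph{propositional} if
$X\subseteq\Tm(A)\times\{\emptyset\}$. The \emph{bound} of a family of sets is
the least infinite ordinal $\beta$ such that all of them have rank at most
$\beta$. An infinite ordinal is not a pair, so adding it to a candidate raises
the rank without changing the elements.

Functions are represented by Aczel's encoding~\cite{Aczel98}:
\[
 \lam\phi=\{\pr{u,z}\mid u\in\operatorname{dom}\phi,\ z\in\phi(u)\},\qquad
 h\cdot u=\{z\mid\pr{u,z}\in h\}.
\]
We have $(\lam\phi)\cdot u=\phi(u)$ on the domain of $\phi$, and
$\lam\phi=\emptyset$ if $\phi$ is constantly $\emptyset$. Both operations are
iterated on tuples.

\begin{dfn}[Product of candidates]
Let $A$ be a closed type and $B$ a type in the context $x:A$. Let $X$ be a set,
let $Y_u$ be a set for each $u\in\El_A(X)$, and let $\beta$ be the bound of all
these sets. Let $\Pi_0(X,Y)$ be the set of pairs $\pr{f,\lam\phi}$ such that
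$f\in\Tm(\forall x{:}A.\,B)$, $\phi$ has domain $\El_A(X)$, and
\[
  \pr{f\,a,\phi(u)}\in\El_{B[a]}(Y_u)\quad\text{for every }u=\pr{a,g}\in\El_A(X).
\]
We set $\Pi(X,Y)=\Pi_0(X,Y)$ if $x:A\vdash B:\Prop$, and
$\Pi(X,Y)=\Pi_0(X,Y)\cup\{\beta\}$ otherwise.
\end{dfn}

\begin{lem}\label{lem:prod}
The elements of $\Pi(X,Y)$ are exactly the pairs in $\Pi_0(X,Y)$, and its rank
is less than $\beta+\omega$. If $B$ is a proposition and every $Y_u$ is
propositional, then $\Pi(X,Y)$ is propositional.
\end{lem}

\begin{proof}
If $f\in N$, then every $f\,a$ is in $N$, so $\pr{f,\emptyset}$ already belongs
to $\Pi_0(X,Y)$. The construction raises ranks above $\beta$ by a fixed finite
amount. In the last statement, $\phi$ can only be constantly $\emptyset$.
\end{proof}

Suppose given a set $K_s(A)$ of \emph{allowed candidates}, for each sort $s$
and each closed type $A$ of sort $s$. We write $K_i$ for $K_{\Type_i}$, and
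require the following.
\begin{itemize}
\item[(K1)] $K_\Prop(A)$ is the set of propositional candidates over $A$, and
  $\emptyset\in K_s(A)\subseteq K_{s'}(A)$ when $s\le s'$.
\item[(K2)] The set $U_s=\{\pr{A,X}\mid A\in\Tm(s),\ X\in K_s(A)\}$ belongs to
  $K_{s^+}(s)$.
\item[(K3)] If $A$ and $B$ have sort $\Type_i$, if $X\in K_i(A)$, and if
  $Y_{\pr{a,g}}\in K_i(B[a])$ for each element $\pr{a,g}$ of $X$, then
  $\Pi(X,Y)\in K_i(\forall x{:}A.\,B)$.
\end{itemize}

\begin{dfn}[Parametricity interpretation]
An \emph{environment} $\gamma$ gives each variable a closed term and a witness.
We write $a\gamma$ for the closed term obtained by substituting these terms in
$a$, and $[a]\gamma$ for the pair $\pr{a\gamma,\sem a\gamma}$. The empty context
has only the empty environment, and
\begin{align*}
 \sem{\Gamma,x:A}&=\{(\gamma,u)\mid\gamma\in\sem\Gamma,\ u\in\El_{A\gamma}(\sem A\gamma)\}\\
 \sem x\gamma&=\text{the witness of $x$ in $\gamma$}\\
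 \sem s\gamma&=U_s\\
 \sem{\forall x{:}A.\,B}\gamma&=\Pi\big(\sem A\gamma,\ u\mapsto\sem B(\gamma,u)\big)\\
 \sem{\lambda x{:}A.\,b}\gamma&=\lam\big(u\mapsto\sem b(\gamma,u)\big)\\
 \sem{f\,a}\gamma&=\sem f\gamma\cdot[a]\gamma
\end{align*}
where $u$ ranges over $\El_{A\gamma}(\sem A\gamma)$. The product is taken over
the instances $A\gamma$ and $B\gamma$.
\end{dfn}

\begin{thm}[Abstraction for products and sorts]\label{thm:abs1}
If $\Gamma\vdash a:A$ and $\gamma\in\sem\Gamma$, then
$[a]\gamma\in\El_{A\gamma}(\sem A\gamma)$. The interpretation respects
judgmental equality and commutes with substitution; in particular
$\sem{b[a]}\gamma=\sem b(\gamma,[a]\gamma)$.
\end{thm}

\begin{proof}
Each clause uses only the instances of the subterms at $\gamma$ and their
interpretations, so it commutes with substitution. This includes the test
whether the codomain is a proposition, which is made on the instance.

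Since $\emptyset$ is always allowed, the elements of $U_s$ are exactly its
members. For a judgment $A:s$, the statement therefore reads
$\sem A\gamma\in K_s(A\gamma)$. Cumulativity follows from (K1), the typing of
sorts from (K2), predicative products from (K3), and impredicative products
from Lemma~\ref{lem:prod}. Variables are immediate. Abstraction and application
follow from the description of elements in Lemma~\ref{lem:prod}. The rule
$\beta$ is the equation $(\lam\phi)\cdot u=\phi(u)$. The rule $\eta$ holds
because every witness in a product has the form $\lam\phi$.
\end{proof}

Note that the witness of a proof is always $\emptyset$. Hence every equation
between proofs is respected.

\subsection{Adding inductive types}

Fix an inductive definition $I$ in a context $\Gamma$, and
$\gamma\in\sem\Gamma$, which we leave implicit. An \emph{element} of a
telescope $E$ is a tuple $u$ such that $(\gamma,u)\in\sem{\Gamma,E}$, and
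$\bar u$ is its tuple of terms. A \emph{position} is a pair $(v,a)$, where $v$
is an element of $\Delta$ and $a\in\Tm(I\,\bar v)$.

\begin{dfn}[Derivable positions and certificates]
The \emph{derivable} positions form the least set closed under two rules.
\begin{itemize}
\item[(i)] If $a\in N$, then $(v,a)$ is derivable.
\item[(ii)] Let $u$ be an element of $E_j$, and $f$ a closed term such that
  $c_j\,\bar u\,f$ is well typed. If $([e_j](u,w),\,f\,\bar w)$ is derivable for
  every element $w$ of $W_j$ over $u$, then $([d_j]u,\,c_j\,\bar u\,f)$ is
  derivable.
\end{itemize}
\emph{Certificates} are defined inductively by the same rules. In (i), the
certificate is $\emptyset$. In (ii), if $\phi(w)$ is a certificate of the
premise for each $w$, then the following set of nonempty finite sequences is a
certificate of the conclusion:
\[
 \node(j,u,f,\phi)=\{\pr{(j,u,f)}\}\ \cup\ \{\pr w^\frown p\mid w\in\operatorname{dom}\phi,\ p\in\phi(w)\}.
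\]
\end{dfn}

One can read $j$, $u$, $f$ and $\phi$ back from this set. We represent a tree
by its paths so that its rank does not depend on its height.

If $I$ is declared in $\Type_i$, let $\beta$ be the bound of the
interpretations of all the types in the telescopes $E_j$ and $W_j$, at all
environments extending $\gamma$. We set
\begin{align*}
 \sem{I\,d}&=\{\pr{a,t}\mid t\text{ is a certificate of }([d],a)\}\cup\{\beta\},\\
 \sem{c_j\,z\,f}&=\node\big(j,\,[z],\,f\gamma,\,w\mapsto\sem f\cdot w\big).
\end{align*}
The entries of all the sequences above lie in one level $V_{\beta+n}$, with $n$
finite. Hence $\sem{I\,d}$ has rank less than $\beta+\omega$, whatever the size
of $\Delta$. We add a last requirement.
\begin{itemize}
\item[(K4)] If the candidates used to compute $\beta$ are allowed at sort
  $\Type_i$, then so is $\sem{I\,d}$.
\end{itemize}
A choice of $N$ and $K$ satisfying (K1)--(K4) is called a \emph{frame}.

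If $I$ is declared in $\Prop$, we set
\[
 \sem{I\,d}=\{\pr{a,\emptyset}\mid([d],a)\text{ is derivable}\},\qquad
 \sem{c_j\,z\,f}=\emptyset .
\]

\begin{lem}\label{lem:unique}
If $I$ is a singleton definition, every derivable position has exactly one
certificate.
\end{lem}

\begin{proof}
We proceed by induction on the derivability of $(v,a)$. By
Lemma~\ref{lem:div}, only one of the two rules can conclude $(v,a)$, and in
rule (ii) the terms $\bar u$ and $f$ are determined. Each witness in $u$ is
either the witness of a proof, hence $\emptyset$, or one of the witnesses in
$v$. So $u$ is determined, and with it the premises. Each of them has exactly
one certificate by the induction hypothesis.
\end{proof}

For a certificate $t$, let $t^\circ$ be $t$ if $I$ is declared in $\Type_i$,
and $\emptyset$ if it is declared in $\Prop$. Given an eliminator, we define
$\rho$ by recursion on certificates: $\rho(\emptyset)=\emptyset$, and
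\[
 \rho(\node(j,u,f,\phi))=\sem{m_j}\cdot u\cdot\pr{f,\ \lam(w\mapsto\phi(w)^\circ)}
   \cdot\pr{\lambda w.\,\elim(f\,w),\ \lam(\rho\circ\phi)}.
\]
Let $a:I\,d$. If $I$ is declared in $\Type_i$, we set
$\sem{\elim(a)}=\rho(\sem a)$. If $I$ is a singleton definition, we set
$\sem{\elim(a)}=\rho(t)$, where $t$ is the certificate of $([d],a\gamma)$. In
the remaining case the motive is a proposition, and we set
$\sem{\elim(a)}=\emptyset$.

\begin{thm}[Abstraction for the full calculus]\label{thm:abs2}
In every frame, Theorem~\ref{thm:abs1} holds for all of \cic.
\end{thm}

\begin{proof}
The new clauses commute with substitution for the same reason as before. The
formation of $I\,d$ follows from (K4) or (K1). By rule (i), the elements of
$\sem{I\,d}$ are exactly the pairs that it contains. The typing of constructors
is then rule (ii).

For the first two kinds of eliminators, we show by induction that if $t$ is a
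certificate of $(v,a)$, then
\[
  \pr{\elim(a),\rho(t)}\ \text{ is an element of }\ \sem C(v,\pr{a,t^\circ}).
\]
In rule (i), $\elim(a)\in N$ and $\rho(t)=\emptyset$, and such a pair is an
element of every candidate. In rule (ii), the pair
$F=\pr{f,\lam(w\mapsto\phi(w)^\circ)}$ is an element of the interpretation of
$\forall w.\,I\,e_j$. By the induction hypothesis, the last argument in the
definition of $\rho$ is an element of the interpretation of
$\forall w.\,C[e_j,f\,w]$. Applying $[m_j]$ gives an element of
$\sem{C[d_j,c_j\,z\,f]}(u,F)$, whose term is $\elim(a)$. This is the required
candidate, since $\sem{c_j\,z\,f}(u,F)=t^\circ$. The computation rule is the
defining equation of $\rho$: indeed $F$ is $[f]$, by $\eta$ in a sort $\Type_i$,
and because $f$ is a proof in $\Prop$.

For the third kind, the same argument is made by induction on derivability,
with $\emptyset$ in place of $t^\circ$ and $\rho(t)$. Its computation rule is an
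equation between proofs.
\end{proof}

No closure condition on the frame corresponds to large elimination. A type
defined by recursion receives an allowed candidate simply because each step of
the recursion produces one.

\begin{exm}\label{ex:data}
The terms of $\bool$ that have a witness are $\kw{true}$, $\kw{false}$ and
those of $N$. The terms of $\nat$ that have one are the numerals and the terms
$\kw S^k a$ with $a\in N$. By Lemma~\ref{lem:div}, $\kw{true}$, $\kw{false}$ and
each numeral have exactly one witness. If $[a]=[b]$, then
$\pr{\kw{refl},\emptyset}$ is an element of $\sem{a=b}$. If $[a]\ne[b]$ and
$N=\emptyset$, then $\sem{a=b}$ has no element.
\end{exm}

\subsection{Closed types are well-founded}

The \emph{large frame} is given by $N=\Div$ and $K_i(A)=V_{\kappa_i}$.
Conditions (K1) and (K2) are clear. In (K3) and (K4), $\beta$ is the bound of
fewer than $\kappa_i$ sets of $V_{\kappa_i}$, so $\beta+\omega<\kappa_i$.

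\begin{lem}\label{lem:constants}
In the large frame, Theorem~\ref{thm:abs2} extends to \cicp, the three
constants having the witness $\emptyset$.
\end{lem}

\begin{proof}
The new equations relate proofs, so only the typing of the constants has to be
checked. The term $\kw{fail}$ is in $\Div$.

For $\kw{search}$, suppose that $f$ and $n$ have witnesses. Then so does each
$b_k=f\,(\kw S^k n)$, which is therefore $\kw{true}$, $\kw{false}$ or in $\Div$.
If every $b_k$ is $\kw{false}$, then by induction each finite approximation of
$\kw{search}$ in $D$ returns $\bot_D$ on $f$ and all the $\kw S^k n$, so
$\kw{search}\,f\,n\in\Div$. Otherwise, take the least $k$ with
$b_k\neq\kw{false}$, so that $\kw{search}\,f\,n=\kw{search}\,f\,(\kw S^k n)$. If
$b_k\in\Div$, this term is in $\Div$. If $b_k=\kw{true}$, it is
$\kw{ex}\,(\kw S^k n)\,\kw{refl}$, and rule (ii) applies by
Example~\ref{ex:data}. In all cases the position is derivable.

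For $\kw{acc}$, suppose that $n$ has a witness. By rule (ii), it is enough to
derive the position of the conditional in the equation of $\kw{acc}\,n$, for
every $m$ that has a witness. If $n$ or $m$ is not a numeral, then
$\kw{ok}\,m\,n$ is in $\Div$, and so is the conditional. If both are numerals,
the conditional is $\kw{acc}\,m$ when $m\wo n$, and $\kw{fail}$ otherwise. We
conclude by induction along $\wo$.
\end{proof}

\begin{dfn}[Components]
A closed type $A$ is \emph{compound} if it can be written in one of the forms
below. Each such presentation provides it with \emph{components} $C$, and we
write $C\prec A$.
\begin{itemize}
\item $\Prop$, with no component.
\item $\Type_i$, whose components are the closed types of sort $\Type_i$.
\item $\forall x{:}A'.\,B$, where $B$ is not a proposition in the context
  $x:A'$. The components are $A'$ and the types $B[a]$ for $a\in\Tm(A')$.
\item $I\,d$, where $I$ is declared in some $\Type_i$. The components are the
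  well-typed closed instances of the types in the telescopes $E_j$ and $W_j$.
\end{itemize}
\end{dfn}

\begin{thm}\label{thm:wf}
The relation $\prec$ is well-founded, and no compound type is a proposition.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:constants}, every closed type $A$ has an interpretation
$\sem A$ in the large frame, which does not depend on the way $A$ is written. We
show that $C\prec A$ implies $\rk\sem C<\rk\sem A$. If $A=\Type_i$, then
$\sem C\in V_{\kappa_i}$ and $\sem A$ has rank $\kappa_i$. In the last two
forms, $C$ is obtained by substituting closed terms $a$ for variables. By
abstraction the pairs $[a]$ form an environment, so $\sem C$ is one of the
candidates used to compute the bound $\beta$. Since $\beta\in\sem A$, we get
$\rk\sem C\le\beta<\rk\sem A$.

The interpretation of a compound type contains an infinite ordinal or a pair
whose witness is not empty. It is thus not propositional, unlike the
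interpretation of a proposition.
\end{proof}

\subsection{Doing without inaccessible cardinals}

Theorem~\ref{thm:wf} speaks only about syntax. We can now forget its proof, and
hand its statement over to a weak set theory.

\begin{lem}\label{lem:weak}
There is a well-founded primitive recursive relation $\wo'$ such that
$\Z_{\wo'}$ proves the following.
\begin{enumerate}
\item The relation $\wo$ is well-founded, and the statements of
  Lemma~\ref{lem:div}(2) and Theorem~\ref{thm:wf} hold.
\item There are an ordinal $\eta$ and a map $r$ from closed types to $\eta$ such
  that $C\prec A$ implies $r(C)<r(A)$, and the cumulative hierarchy exists up to
  $\theta=\omega\cdot(\eta+2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two classical facts~\cite{Sacks90}. By Spector's boundedness theorem, a
well-founded arithmetical relation on $\omega$ has recursive height. By
Kleene's normal form theorem, every $\Pi^1_1$ sentence is equivalent, provably
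in \Z, to the well-foundedness of some primitive recursive relation.

Choose a primitive recursive well-order $<_0$ whose type $\eta$ exceeds the
height of $\prec$. Consider the conjunction of item~1, of ``$<_0$ is a
well-order'', and of ``there is no strictly monotone map from the tree of
finite $<_0$-descending sequences to the tree of finite $\prec$-descending
sequences''. It is a true $\Pi^1_1$ sentence; let $\wo_1$ be the corresponding
relation. Let $\wo_2$ be the order of type $\omega\cdot(\eta+2)+1$ built from
$<_0$, and let $\wo'$ be the disjoint union of $\wo_1$ and $\wo_2$.

In $\Z_{\wo'}$, the sentence holds, and the hierarchy along $\wo_2$ provides
$\eta$ and $V_\theta$. Define $r(A)=\min(\eta,\sup_{C\prec A}(r(C)+1))$. This
recursion takes its values in a given set, so Separation is enough. If
$r(A)>\xi$, then $A$ has a component $C$ with $r(C)\ge\xi$. So if $r$ took the
value $\eta$, choosing least codes would produce the excluded monotone map.
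\end{proof}

We now reason in $\Z_{\wo'}$. The \emph{small frame} is given by $N=\emptyset$
and, for every sort $s$ of $A$,
\[
 K_s(A)=\begin{cases}
   \mathcal P(\Tm(A)\times\{\emptyset\})&\text{if $A$ is a proposition,}\\
   V_{\omega\cdot(r(A)+2)}&\text{otherwise.}
 \end{cases}
\]
In both cases $K_s(A)\subseteq V_{\omega\cdot(r(A)+2)}$. The size of a
candidate is now limited by the closed type over which it lies, and no longer
by its sort.

\begin{thm}[A model of recursive rank]\label{thm:small}
For each derivation of \cic, the theory $\Z_{\wo'}$ proves the corresponding
instance of Theorem~\ref{thm:abs2} in the small frame. All the witnesses,
including those of the universes, belong to $V_\theta$.
\end{thm}

\begin{proof}
Condition (K1) is clear. If $A$ is compound, then it is not a proposition, and
the allowed candidates of its components all lie in $V_\lambda$, where
$\lambda=\omega\cdot(r(A)+1)$. Every set of rank less than $\lambda+\omega$ is
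allowed over $A$. This gives (K2), because $U_{\Type_i}\subseteq V_\lambda$ and
$U_\Prop\subseteq V_{\omega+3}$. It gives (K4), and (K3) when $B$ is not a
proposition, because there $\beta\le\lambda$. If $B$ is a proposition, then so
is every $B[a]$. The candidates $Y_u$ are then propositional, and (K3) follows
from Lemma~\ref{lem:prod}.

It remains to see that the proof of Theorem~\ref{thm:abs2} needs nothing beyond
$\Z_{\wo'}$. The induction on the derivation is external. Environments and
witnesses lie in $V_\theta$, so each step of the construction forms subsets of
some $V_{\theta+n}$, by Power Set and Separation. Inductive definitions are
intersections of such subsets. The recursion defining $\rho$ takes its values
in $V_\theta$. Choice is not used, since certificates of proofs are only
considered when they are unique. As $N=\emptyset$, the domain $D$ intervenes
only through Lemma~\ref{lem:div}(2), which is available by
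Lemma~\ref{lem:weak}.
\end{proof}

The small frame interprets \cic, and not \cicp: the term $\kw{fail}$ has no
witness in $\sem\bot$. Partial proofs only occur inside candidates and
environments.

\section{The classical theorems of \cic}\label{sec:main}

In the next three lemmas we work in $\Z_{\wo'}$, with the small frame. A type
$A$ is \emph{realized} at $\gamma$ if $\sem A\gamma$ has an element.

\begin{lem}\label{lem:neg}
For every type $A$, the proposition $\neg A$ is realized if and only if $A$ is
not. For every formula $\varphi$, the proposition $\varphi^N$ is realized if and
only if $\varphi$ is true when a quantifier over $A$ ranges over the elements of
$\sem A$, and an atom $P$ is read as ``$P$ is realized''.
\end{lem}

\begin{proof}
Call a proposition \emph{uniform} if, at each environment, either all its
closed proofs have a witness or none has. The proposition $\bot$ is uniform and
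is not realized, since $N=\emptyset$. Suppose that $P$ is uniform. Then a
closed proof $f$ of $\forall x{:}A.\,P$ has a witness exactly when $P$ is
realized at every element of $\sem A$. This condition does not depend on $f$,
so $\forall x{:}A.\,P$ is uniform. Moreover some $f$ exists, namely
$\kw{fail}$, so the condition is equivalent to $\forall x{:}A.\,P$ being
realized. Implication and negation are special cases, and the lemma follows by
induction on $\varphi$.
\end{proof}

\begin{lem}\label{lem:arith}
For every sentence $\varphi$ of second-order arithmetic, $\varphi^N$ is realized
if and only if $\varphi$ holds.
\end{lem}

\begin{proof}
By Example~\ref{ex:data}, the elements of $\sem\nat$ correspond bijectively to
the numerals, and an equality between two of them is realized exactly when they
coincide. Addition and multiplication compute correctly on numerals. An element
of $\sem{\nat\to\Prop}$ determines the set of numbers at which it is realized.
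Every $S\subseteq\omega$ arises in this way: take the term $\lambda n.\,\bot$,
with the witness that sends $n$ to the candidate
$\{\pr{\kw{fail},\emptyset}\}$ if $n\in S$, and to $\emptyset$ otherwise. We
conclude by Lemma~\ref{lem:neg}.
\end{proof}

\begin{lem}\label{lem:axioms}
The propositions \MP{} and $\WF_\wo$ are realized.
\end{lem}

\begin{proof}
For \MP, take $\lambda f\,h.\ \kw{search}\,f\,0$, and suppose that $f$ and $h$
have witnesses. On each numeral, $f$ is $\kw{true}$ or $\kw{false}$. By
Lemma~\ref{lem:neg}, $\exists m.\,f\,m=\kw{true}$ is realized, so $f$ is
$\kw{true}$ on some numeral. For the least such $m$ we have
$\kw{search}\,f\,0=\kw{ex}\,m\,\kw{refl}$, and this term has a witness.

For $\WF_\wo$, take $\kw{acc}$, and argue by induction along $\wo$ on the
numeral $n$. If $m$ and $h:m\wo n$ have witnesses, then $m$ is a numeral and
$\kw{lt}\,m\,n$ equals $\kw{true}$. Since $\kw{true}\ne\kw{false}$, the relation
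$m\wo n$ does hold. The conditional in $\kw{acc}\,n$ is then $\kw{acc}\,m$,
whose position is derivable by the induction hypothesis. Rule (ii) applies.
\end{proof}

\begin{thm}[The classical content of \cic]\label{thm:main}
For a sentence $\varphi$ of second-order arithmetic, the following are
equivalent.
\begin{enumerate}
\item For some $\wo$, \cic{} proves $\WF_\wo\to\varphi^N$.
\item For some $\wo$, \cic{} proves $\MP\to\WF_\wo\to\varphi^N$.
\item For some $\wo$, $\Z_\wo$ proves $\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). Assume (2), and take $\wo'$ as in
Lemma~\ref{lem:weak}. By Theorem~\ref{thm:small} and Lemma~\ref{lem:axioms},
$\Z_{\wo'}$ proves that $\varphi^N$ is realized. By Lemma~\ref{lem:arith}, it
proves $\varphi$.

To go from (3) to (1), we use the known interpretation of sets as
trees~\cite{Aczel78,Werner97,Carneiro26}. Let $\mathbb V:\Type_1$ have the
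constructor $\kw{sup}:\forall A{:}\Type_0.\,(A\to\mathbb V)\to\mathbb V$. Write
$|x|$ for the index type of a tree $x$, $x_i$ for its subtrees, and
$\exists^\circ$ for $\neg\forall\neg$. Define $\approx$ by recursion, and then
$\in$:
\[
 x\approx y:=(\forall i\,\exists^\circ j.\ x_i\approx y_j)\wedge(\forall j\,\exists^\circ i.\ x_i\approx y_j),
 \qquad x\in y:=\exists^\circ j.\ x\approx y_j .
\]
These relations, like all translated formulas, are equivalent to their double
negations. When proving such a goal, we may reason by cases and use
$\exists^\circ$ as an existential quantifier. Structural induction shows that
$\approx$ is an equivalence compatible with $\in$, and yields Extensionality
and Foundation. The other axioms of \Z{} are witnessed by terms. A pair is
indexed by $\bool$, the union of $x$ by $\Sigma i.\,|x_i|$, and the subset of
$x$ defined by $\psi$ by $\Sigma i.\,\psi^N(x_i)$. The power set of $x$ is
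indexed by $|x|\to\Prop$, a subset $y$ being represented by
$\lambda i.\,x_i\in y$. Finally $\omega$ is $\kw{sup}\,\nat\,\kw{num}$, where
$\kw{num}\,n$ is the $n$-th von Neumann numeral.

Now assume $a:\WF_\wo$. For a set $S$ without $\wo$-minimal element, induction
on accessibility proves $\neg(\kw{num}\,n\in S)$ for all $n$. So $\wo$ is
well-founded in $\mathbb V$. By large elimination of $\Acc$, define
\[
 H(n,\kw{intro}\,n\,f)=\textstyle\bigcup_{m:\nat,\ h:m\wo n}\mathcal P(H(m,f\,m\,h)).
\]
Induction on $p$ shows that $H(n,p)\approx H(n,p')$ for all $p'$. Therefore the
set of the pairs $\pr{\kw{num}\,n,H(n,a\,n)}$ is the hierarchy along $\wo$.

The translations of all the axioms of $\Z_\wo$ thus hold in $\mathbb V$, and so
does the translation of their consequence $\varphi$. The map $\kw{num}$
identifies $\nat$ with $\omega$, preserving primitive recursive operations, and
the subsets of $\omega$ are those selected by predicates on $\nat$. By induction
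on formulas, this last translation is equivalent to $\varphi^N$.
\end{proof}

The relation $\wo'$ depends on $\wo$ but not on $\varphi$. Taking $\wo$ empty,
we obtain a single recursive ordinal that bounds the number of power sets
needed for all the sentences whose translations are provable in \cic{} from
\MP.

\section{Examples of independence results}\label{sec:examples}

In this section, \emph{provable} means provable in \cic{} from \MP{} and any
axioms $\WF_\wo$. Finitely many such axioms follow from a single one, by taking
a disjoint union. These axioms are generous: by Theorem~\ref{thm:main} and
Kleene's normal form, they make the translation of every true $\Pi^1_1$
sentence provable.

\subsection{Borel determinacy}

Martin~\cite{Martin75} proved in \ZFC{} that all Borel games on $\omega$ are
determined. With Borel codes, this is a sentence of second-order arithmetic. It
has been formalized in Lean with the classical axioms~\cite{Manthe25}.

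\begin{cor}
The negative translation of Borel determinacy is not provable.
\end{cor}

\begin{proof}
We use a theorem of Friedman~\cite{Friedman71}, sharpened by Martin
(see~\cite{Hachtman17}): for every recursive ordinal $\alpha$, there is a
transitive model of \ZFC{} without Power Set in which $V_\alpha$ exists and
Borel determinacy fails. Given $\wo$, choose a recursive limit ordinal
$\alpha>\omega$ above its height. The $V_\alpha$ of such a model satisfies
$\Z_\wo$ and has the same reals as the model. So $\Z_\wo$ does not prove Borel
determinacy, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Models of set theory}

Let $T$ be a recursively axiomatized extension of \Z{} which proves that the
hierarchy exists along every well-founded relation on $\omega$. The theory
\ZF{} is an example. An \emph{$\omega$-model} is a model whose natural numbers
are standard. Every $\omega$-model of $T$ satisfies every $\Z_\wo$.

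Let $\sigma_T$ be the $\Sigma^1_1$ sentence ``$T$ has a countable
$\omega$-model''. By the $\omega$-completeness theorem of Henkin and
Orey~\cite{Orey56}, which is provable in second-order arithmetic, $\sigma_T$
holds as soon as $T$ has a complete consistent extension closed under the
$\omega$-rule. The theory of any $\omega$-model is such an extension. We also
need a known form of G\"odel's theorem, due to Friedman
(see~\cite[Section VIII.5]{Simpson09}), whose proof we recall.

\begin{lem}\label{lem:godel}
Some $\omega$-model satisfies $\neg\sigma_T$ and all the theories $\Z_\wo$.
\end{lem}

\begin{proof}
If $\sigma_T$ is false, take $V_{\kappa_0}$. Otherwise, it suffices to refute
the $\Pi^1_1$ sentence $\pi$ saying that every countable $\omega$-model of $T$
satisfies $\sigma_T$. Suppose that $\pi$ holds. True $\Pi^1_1$ sentences hold in
$\omega$-models, so any countable $\omega$-model of $T$ satisfies
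$T+\sigma_T+\pi$, and this theory is consistent. But the same argument can be
made inside $T+\sigma_T+\pi$, which contradicts the second incompleteness
theorem.
\end{proof}

\begin{dfn}
An \emph{$\omega$-interpretation} of $T$ consists of a type $X$ of any sort,
two relations $\approx$ and $\in$ on $X$, and a map $\kw{num}:\nat\to X$, such
that the negative translations of the following are provable:
\begin{itemize}
\item the equality axioms for $\approx$, and each axiom of $T$;
\item $\kw{num}\,0$ is empty, $\kw{num}\,(\kw S\,n)$ is the successor of
  $\kw{num}\,n$ for all $n$, and every natural number of $X$ is equal to some
  $\kw{num}\,n$.
\end{itemize}
\end{dfn}

\begin{cor}\label{cor:omega}
There is no $\omega$-interpretation of $T$. More generally, if there is one
under a hypothesis $h:A$, then $\neg\neg A$ is not provable.
\end{cor}

\begin{proof}
We prove the second statement. As part of the notion of interpretation, the
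proofs are made in one context, consisting of \MP, some $\WF_\wo$ and $h$. Let
$M$ be the model of Lemma~\ref{lem:godel}, and build the small frame in $M$. If
$\neg\neg A$ were provable, we could enlarge $\wo$ to cover its proof, and
Lemmas~\ref{lem:axioms} and~\ref{lem:neg} would give an environment $\gamma$ for
this context. The elements of $\sem X\gamma$ form a set of $M$. Equip it with
the relations ``$x\approx y$ is realized'' and ``$x\in y$ is realized''. By
Lemma~\ref{lem:neg}, its quotient satisfies each axiom of $T$, and its natural
numbers are standard. Since $M$ is an $\omega$-model, it has no nonstandard
axioms of $T$, so it sees this quotient as an $\omega$-model of $T$. Hence $M$
satisfies $\sigma_T$, a contradiction.
\end{proof}

Thus no variant of the sets as trees, in any universe, satisfies the
translation of \ZF{} while keeping the natural numbers of the type theory.

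\subsection{The excluded middle cannot be translated away}

\begin{cor}\label{cor:em}
The proposition $\sigma_{\ZF}^N$ follows in \cic{} from the excluded middle,
but it is not provable. Hence no translation of \cic{} with the excluded middle
into \cic{} preserves provability and agrees with the negative translation on
second-order arithmetic.
\end{cor}

\begin{proof}
Carneiro~\cite[Theorem 1.1]{Carneiro26} proves from the excluded middle that
either the type of sets as trees, or one of its levels $V_\rho$ with
$\rho>\omega$, satisfies \ZF. His argument uses neither proof irrelevance, nor
extensionality, nor quotients~\cite[Section 2]{Carneiro26}. In both cases the
natural numbers of the model are indexed by $\nat$. The sentences true in it
therefore form a complete consistent extension of \ZF{} closed under the
$\omega$-rule. This gives $\sigma_{\ZF}$, which is classically equivalent to its
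translation. Unprovability follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:godel}.
\end{proof}

\section{Related works and discussion}

The comparison of \cic{} with set theory goes back to Werner~\cite{Werner97}
and Aczel~\cite{Aczel98}, and was formalized by Barras~\cite{Barras10}. The
encodings of Werner and Barras obtain Replacement from an axiom of choice or
description. Carneiro~\cite{Carneiro26} replaces that axiom by recursion on
$\Acc$. He reduces his use of the excluded middle to a well-foundedness
principle, which implies the double negation of Markov's principle.
Corollary~\ref{cor:omega} shows that any construction of this kind needs a
hypothesis, and that Markov's principle is not enough.

The closest upper bound without axioms is Rathjen's~\cite{Rathjen12}. He treats
a type theory with one universe, the type of sets and an impredicative type of
propositions, and finds the strength of Zermelo set theory with the levels
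$V_\alpha$ below the Bachmann--Howard ordinal. Theorem~\ref{thm:main} has the
same shape. It covers all universes and the elimination of propositions into
types, which his system lacks, but it does not identify an ordinal. In
intuitionistic set theory, Friedman and \v{S}\v{c}edrov~\cite{FS85} separated
Replacement from Collection, the axiom on which Friedman's negative
interpretation~\cite{Friedman73} relies. Barthe and Uustalu~\cite{BU02} found
obstacles to continuation-passing translations of dependent elimination.
Corollary~\ref{cor:em} makes no assumption on how proofs are translated.

The ingredients of our model are known. Parametricity for dependent types is
developed in~\cite{BJP10}, related to realizability in~\cite{BL11}, and used for
independence in~\cite{KL12}. Candidates are due to Girard~\cite{Girard72}, and
our use of sets of witnesses over closed terms follows
Coquand~\cite{Coquand19}. Lee and Werner~\cite{LW11} use Aczel's encoding to
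interpret $\Prop$ in a cumulative hierarchy. The distinction between well-typed
terms and those that have a witness is that of Kreisel's modified
realizability~\cite{Kreisel59}. P\'edrot and Tabareau~\cite{PT18} obtain it in
type theory by composing exceptions with parametricity, and $\kw{fail}$ plays
the role of their exception. What we add is the second pass: the
well-foundedness of closed types, obtained from a first model, replaces the
inaccessible cardinals in a second one.

Our results concern the calculus of Section~\ref{sec:calculus}, with
eliminators and typed conversion. We have not treated the further features of
the implementation, such as coinductive types. The model inspects proofs, so it
does not cover the definitional proof irrelevance of Lean, and we claim nothing
about extensionality axioms.

\section{Conclusion}

Without axioms, the universes of \cic{} need not be large: all of them fit
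below a recursive level of the cumulative hierarchy, in a model that has the
standard integers and all their subsets. This determines the classical
second-order arithmetic of the calculus, up to true well-foundedness
statements. It also shows that assuming the excluded middle gives strictly more
classical theorems than working under double negations.

The arithmetical strength of \cic{} remains open. Our proof of
Theorem~\ref{thm:wf} uses inaccessible cardinals, and the axioms $\WF_\wo$ hide
any difference between arithmetical theories. By Theorem~\ref{thm:small}, a
proof of Theorem~\ref{thm:wf} in \ZF{} would give a proof in \ZF{} that \cic{}
is consistent.

\end{document}
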